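\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\K{\mathbb{K}}

\begin{document}

\title[Sharp Hardy-Littlewood-Sobolev inequality]
{Sharp Hardy-Littlewood-Sobolev inequality on groups of Heisenberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riesz potential, best constant, group of Heisenberg type, quaternionic Heisenberg group, global Morrey space.}
\subjclass{22E30, 43A80, 26D15.}

\begin{abstract}
We find the best constant and all extremal functions in the Hardy-Littlewood-Sobolev inequality with kernel $|y^{-1}x|^{-\lambda}$, $0<\lambda\leq Q^{1/10}$, on every group of Heisenberg type whose homogeneous dimension $Q$ exceeds an absolute constant. Thus, for each fixed $\lambda$, the theorem of Frank and Lieb extends to all but finitely many such groups. The proof needs neither a diagonalisation of the kernel nor its positive definiteness. On all but finitely many quaternionic Heisenberg groups it settles the range $0<\lambda<4$ left open by Christ, Liu and Zhang. We also derive the sharp logarithmic inequality and an asymptotically sharp estimate on Morrey spaces.
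\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The inequality of Hardy and Littlewood \cite{HL} and Sobolev \cite{So} was carried over to the Heisenberg group by Folland and Stein \cite{FS}. On a general homogeneous group its diagonal case reads as follows (see \cite{KRS}):

\begin{thm}
Let $\G$ be a homogeneous group of homogeneous dimension $Q$ with a quasi-norm $|\cdot|$. Let $0<\lambda<Q$ and $p=\frac{2Q}{2Q-\lambda}$. Then
\begin{equation}\label{HLS}
\left|\int_\G\int_\G\frac{u(x)v(y)}{|y^{-1}x|^{\lambda}}\,dx\,dy\right|\leq C\|u\|_{L^p(\G)}\|v\|_{L^p(\G)},
\end{equation}
where $C$ does not depend on $u$ and $v$.
\end{thm}

Kassymov, Ragusa, Ruzhansky and Suragan \cite{KRRS} extended \eqref{HLS} to Morrey spaces with Stein-Weiss weights, following Spanne \cite{P} and Adams \cite{A}. These results do not identify the best constant, which depends on the quasi-norm. On $\R^N$ the best constant in \eqref{HLS} is due to Lieb \cite{L}.

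Among non-commutative groups, an explicit answer is expected for Kaplan's groups of Heisenberg type \cite{K}. Here $\G=\R^{2n}\times\R^m$, $Q=2n+2m$ and $|(z,t)|=(|z|^4+|t|^2)^{1/4}$; see Section \ref{prelim}. The candidate for an extremal function is
\begin{equation}\label{bubble}
U(z,t)=\left((1+|z|^2)^2+|t|^2\right)^{-\frac{2Q-\lambda}{4}}.
\end{equation}
With $\ell=n+\frac{m+1}{2}$, it gives the constant
\begin{equation}\label{const}
C_\lambda=\left(\frac{2^{1-n}\pi^{\ell}}{\Gamma(\ell)}\right)^{\frac{\lambda}{Q}}
\frac{\Gamma(\ell)\,\Gamma\left(\frac{Q-\lambda}{2}\right)}{\Gamma\left(\ell-\frac\lambda4\right)\Gamma\left(\frac{2Q-\lambda}{4}\right)}.
\end{equation}
For $\lambda=Q-2$ this was confirmed by Jerison and Lee \cite{JL} on the Heisenberg group and by Ivanov, Minchev and Vassilev \cite{IMV} on its quaternionic analogue. It was conjectured for all groups of Heisenberg type by Garofalo and Vassilev \cite{GV}. To the best of our knowledge, the following theorems describe what is known for general $\lambda$.

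\begin{thm}[Frank and Lieb \cite{FL}]
On the Heisenberg groups ($m=1$), the best constant in \eqref{HLS} is $C_\lambda$ for all $0<\lambda<Q$.
\end{thm}

\begin{thm}[Christ, Liu and Zhang \cite{CLZ1,CLZ2}]\label{CLZ}
The best constant in \eqref{HLS} is $C_\lambda$ on the quaternionic Heisenberg groups ($m=3$) if $4\leq\lambda<Q$, and on the octonionic Heisenberg group ($m=7$) if $12\leq\lambda<Q$.
\end{thm}

\begin{thm}[Yang \cite{Y}, Wang and Yang \cite{WY}, in dual form]
On every group of Heisenberg type, the best constant in \eqref{HLS} is $C_\lambda$ if $Q-2\leq\lambda<Q$.
\end{thm}

Two obstacles limit these results. First, below the thresholds of Theorem \ref{CLZ} the kernel is not positive definite. One then cannot reduce to $u=v$, and the spectral inequality behind the method of Frank and Lieb is not available. Second, a general group of Heisenberg type has no conformal inversion, and the decomposition into spherical harmonics used in \cite{FL,CLZ1,CLZ2} is lost.

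The aim of this paper is to overcome both obstacles in high dimensions. Our main result, Theorem \ref{main}, shows that $C_\lambda$ is the best constant whenever $Q\geq Q_0$ and $0<\lambda\leq Q^{1/10}$, where $Q_0$ is an absolute constant.

We use the centre of mass and second variation argument of Frank and Lieb \cite{FL}, which has its roots in the work of Hersch \cite{H} and Chang and Yang \cite{CY}. We also use the subcritical approximation of Hang and Wang \cite{HW}. The new ingredient replaces the spectral inequality. The second variation allows us to pass to a modified kernel, and this kernel turns out to obey a one-sided pointwise bound. The bound controls the entropy of a maximiser. Concentration of measure on the sphere then shows that the entropy vanishes.

In summary, for groups of Heisenberg type with $Q\geq Q_0$ we obtain:
\begin{itemize}
\item the sharp inequality \eqref{HLS} and all its extremals for $0<\lambda\leq Q^{1/10}$;
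\item the sharp inequality \eqref{HLS} for all $0<\lambda<Q$ on the quaternionic Heisenberg groups;
\item the sharp logarithmic Hardy-Littlewood-Sobolev inequality;
\item the limit of the best constant in Spanne's inequality on Morrey spaces.
\end{itemize}
We do not solve the whole problem. The constant $Q_0$ is effective but very large, so the octonionic group is not covered. The range $Q^{1/10}<\lambda<Q-2$ is not treated here for general groups of Heisenberg type.

\section{Preliminaries}\label{prelim}

\subsection{Groups of Heisenberg type}
Let $J_1,\dots,J_m$ be skew-symmetric real $2n\times2n$ matrices with $J_iJ_j+J_jJ_i=-2\delta_{ij}I$, and let $J_0=I$. The representation theory of Clifford algebras gives
\begin{equation}\label{RH}
m\leq 1+2\log_2(2n).
\end{equation}
It also shows that there are finitely many such systems in each dimension, up to equivalence.

We identify $a=(a_0,\vec a)\in\K:=\R\times\R^m$ with the matrix $\sum_{j=0}^m a_jJ_j$. Its transpose is $\bar a=(a_0,-\vec a)$, and $a\bar a=|a|^2I$. In particular, $a^{-1}=\bar a/|a|^2$. The Euclidean product on $\K$ is denoted by $a\cdot b$. For $z,z'\in\R^{2n}$ define $H(z,z')\in\K$ by
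$$H_j(z,z')=\langle z,J_jz'\rangle,\qquad 0\leq j\leq m.$$
Then $a\cdot H(z,z')=\langle z,az'\rangle$ and $|H(z,z')|\leq|z||z'|$.

A group of Heisenberg type is $\G=\R^{2n}\times\R^m$ with the law
$$(z,t)(z',t')=\bigl(z+z',\,t+t'-2\vec H(z,z')\bigr)$$
and the dilations $r(z,t)=(rz,r^2t)$. We always write $x=(z,t)$ and $y=(z',t')$, and a prime on a function of $x$ means its value at $y$. Put
$$\zeta=(1+|z|^2,t)\in\K,\qquad W=\zeta+\bar\zeta'-2-2H(z,z')\in\K.$$
Then $W_0=|z-z'|^2$ and $|W|=|y^{-1}x|^2$. Throughout the paper,
$$h=\frac Q2=n+m,\qquad \kappa=\frac{m-1}2,\qquad \alpha=\frac\lambda4,\qquad q=\frac h\alpha,\qquad \frac1p+\frac1q=1.$$

The next identity is known; see \cite{CH,RT}. We include a proof to fix the constants and the range of $\alpha$.

\begin{prop}\label{identity}
Let
$$\mathcal J(\gamma)=2^{m+1-2\gamma}\pi^{\ell}\,\frac{\Gamma(2\gamma-h)}{\Gamma(\gamma)\Gamma(\gamma-\kappa)}.$$
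Then for every $\alpha<h/2$ and $x\in\G$,
$$\int_\G|W|^{-2\alpha}|\zeta'|^{-2(h-\alpha)}\,dy=\mathcal J(h-\alpha)\,|\zeta|^{-2\alpha}.$$
\end{prop}

\begin{proof}
Both sides are holomorphic in $\operatorname{Re}\alpha<h/2$, so we may assume $\kappa<\alpha<h/2$. For $\gamma>\kappa$ and $w\in\K$ with $w_0>0$, the Laplace transform of the light cone \cite[Chapter VII]{FK} gives
\begin{equation}\label{cone}
\Gamma_*(\gamma)|w|^{-2\gamma}=\int_{\R^m}\int_{|\mu|}^\infty e^{-aw_0-i\mu\cdot\vec w}(a^2-|\mu|^2)^{\gamma-\kappa-1}\,da\,d\mu,
\end{equation}
where $\Gamma_*(\gamma)=2^{2\gamma-1}\pi^\kappa\Gamma(\gamma)\Gamma(\gamma-\kappa)$. Apply this to $W+\varepsilon$ and to $\zeta'$. The integration in $t'$ identifies the two frequencies, and the integral in $z'$ is Gaussian. Letting $\varepsilon\to0$, we find that the left-hand side is $(2\pi)^m\pi^n/(\Gamma_*(\alpha)\Gamma_*(h-\alpha))$ times
$$\int_{\R^m}e^{-i\mu\cdot t}\iint_{a,b>|\mu|}\frac{(a^2-|\mu|^2)^{\alpha-\kappa-1}(b^2-|\mu|^2)^{h-\alpha-\kappa-1}}{(a+b)^n}\,e^{-b-\tau|z|^2}\,da\,db\,d\mu,$$
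where $\tau=(ab+|\mu|^2)/(a+b)$. Replace the variable $a$ by $\tau\in(|\mu|,b)$, using
$$a+b=\frac{b^2-|\mu|^2}{b-\tau},\quad a^2-|\mu|^2=\frac{(\tau^2-|\mu|^2)(b^2-|\mu|^2)}{(b-\tau)^2},\quad da=\frac{b^2-|\mu|^2}{(b-\tau)^2}\,d\tau.$$
The inner integrand becomes $(\tau^2-|\mu|^2)^{\alpha-\kappa-1}(b-\tau)^{h-2\alpha-1}e^{-b-\tau|z|^2}$. This shows that the integral converges absolutely, which justifies the limit in $\varepsilon$. Integrating in $b$ and applying \eqref{cone} once more, we obtain $\Gamma(h-2\alpha)\Gamma_*(\alpha)|\zeta|^{-2\alpha}$, as required.
\end{proof}

\subsection{Cayley transform}
By Proposition \ref{identity} with $\alpha=0$,
$$d\sigma=\mathcal J(h)^{-1}|\zeta|^{-2h}dx$$
is a probability measure. The Cayley transform (cf.\ \cite{CDKR}) is
$$\omega=(\eta,\nu),\qquad \eta=2\zeta^{-1}z\in\R^{2n},\qquad \nu=2\zeta^{-1}-1\in\K.$$
We have $|\eta|^2=4|z|^2/|\zeta|^2=1-|\nu|^2$, so that $|\omega|=1$. Under $\sigma$, the vector $\hat z=z/|z|$ is uniformly distributed and independent of $\nu$. The map $\zeta\mapsto\nu$ has Jacobian $(2|\zeta|^{-2})^{m+1}$, so the density of $\nu$ is proportional to $(1-|\nu|^2)^{n-1}$. Hence $\omega$ is uniformly distributed on the sphere $S^{2n+m}$.

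Put
$$c(x,y)=\omega\cdot\omega',\qquad D(x,y)=\frac{2|W|}{|\zeta||\zeta'|},\qquad K=D^{-2\alpha}.$$
Until the end of Section \ref{sharp}, norms $\|\cdot\|_r$, pairings $\langle\cdot,\cdot\rangle$ of functions, and integrals with no specified measure refer to $\sigma$. A kernel and its integral operator are denoted by the same letter. Proposition \ref{identity} says that
\begin{equation}\label{K1}
K1=k(\alpha):=\frac{\Gamma(h-2\alpha)\Gamma(h-\kappa)}{\Gamma(h-\alpha)\Gamma(h-\alpha-\kappa)}.
\end{equation}
The substitution $f=(\mathcal J(h)|\zeta|^{2h})^{1/p}u$, and the same substitution for $v$, turns \eqref{HLS} with $C=C_\lambda$ into
\begin{equation}\label{sphere}
|\langle f,Kg\rangle|\leq k(\alpha)\|f\|_p\|g\|_p.
\end{equation}
Indeed, $C_\lambda=2^{2\alpha}\mathcal J(h)^{2/q}k(\alpha)$. Multiples of $U$ correspond to constant functions.

\subsection{Symmetries}
Let $S$ be the group generated by left translations and dilations. For $\varphi\in S$, let $P_\varphi$ be its Jacobian with respect to $\sigma$. If $\varphi x=a^{-1/2}(y^{-1}x)$ with $a>0$, then
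\begin{equation}\label{Poisson}
P_\varphi(x)^{\frac1{2h}}=\frac{\sqrt a\,|\zeta|}{|a+W|}.
\end{equation}
The function $\log P_\varphi$ is bounded and depends smoothly on $\varphi$ in the supremum norm. At $a=1$, $y=0$, its derivatives in $a$, $z'$ and $t'$ are $-h\nu_0$, $2h\eta$ and $-h\vec\nu$. These span the same space as the coordinates of $\omega$.

For all $x,y$ we have $D(\varphi x,\varphi y)=D(x,y)(P_\varphi(x)P_\varphi(y))^{1/2h}$. Therefore the map
$$f\mapsto f_\varphi=P_\varphi^{1/p}\,(f\circ\varphi)$$
preserves $\|f\|_p$ and $\langle f,Kg\rangle$. Also, $K(P_\varphi^{1/p})=k(\alpha)P_\varphi^{1/q}$. Differentiating this relation at the identity gives
\begin{equation}\label{Komega}
K\omega=(p-1)k(\alpha)\,\omega.
\end{equation}

\begin{prop}\label{centre}
If $g\geq0$ and $\|g\|_p=1$, then $\int g_\varphi^p\,\omega=0$ for some $\varphi\in S$.
\end{prop}

\begin{proof}
Let $\mathcal B(\varphi)=\int g^p\log P_\varphi$. In the notation of \eqref{Poisson}, put $T=(a+|\zeta'|)/\sqrt a$. Then $T\to\infty$ as $\varphi$ leaves compact sets. Since $|a+W|\geq(a+|W|)/\sqrt2$ and $|\zeta|\leq C(|\zeta'|+|W|)$, we have
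$$P_\varphi^{\frac1{2h}}\leq C\min\left\{T,\ \frac{|\zeta|+2/D}{T}\right\}.$$
By \eqref{K1} and absolute continuity, there is $R$ such that $\{x:|\zeta|+2/D>R\}$ has $g^p\sigma$-measure at most $\frac13$ for every $y$. For large $T$ it follows that
$$\frac{\mathcal B(\varphi)}{2h}\leq\frac13\log(CT)+\frac23\log\frac{CR}T\longrightarrow-\infty.$$
So $\mathcal B$ attains its maximum at some $\varphi$. We have $P_{\psi\varphi}=(P_\psi\circ\varphi)P_\varphi$. Differentiating in $\psi$ at the identity, we get $\int g^p\,(\omega\circ\varphi)=0$. Thus $\varphi^{-1}$ has the required property.
\end{proof}

\section{Estimates for the modified Riesz kernel}\label{modified}

In this section we study the symmetric kernel
$$N=K\,(1-sc),\qquad s=1+2\alpha,$$
which will arise from the second variation in Section \ref{sharp}. By \eqref{K1} and \eqref{Komega},
$$N1=N_0:=k(\alpha)\bigl(1-s(p-1)\bigr).$$

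We assume that $h$ exceeds a sufficiently large absolute constant and that $0<\alpha\leq h^{1/10}$. The letter $C$ and the $O$-notation refer to absolute constants. Put
$$\Lambda=1+\alpha+m\log h,\qquad L=h^{1/9}.$$
By \eqref{RH}, we have $m\leq C\log h$, $n\geq h/2$ and $\Lambda\leq3h^{1/10}$. Also $L\leq q$ and $\Lambda/q\leq Ch^{-4/5}$. The bound $(\log\Gamma)''\leq C/h$ on $[h/2,h]$ gives
\begin{equation}\label{kbound}
|\log k(\beta)|\leq C\beta(\beta+m)/h,\qquad 0<\beta\leq\sqrt h.
\end{equation}
In particular,
\begin{equation}\label{N0}
|N_0-1|\leq C\Lambda/q.
\end{equation}

We begin by comparing $D$ with $1-c$. Let $z,z'\neq0$, and put
$$\rho=|\eta||\eta'|,\qquad Y=H(\hat z,\hat z'),\qquad u=\zeta/|\zeta|.$$
The anticommutation relations give
$$u\bar u'=e+bB,\qquad e=(u\cdot u',\,u_0'\vec u-u_0\vec u\,')\in\K,\qquad b=|\vec u\wedge\vec u\,'|.$$
Here $B$ is a skew-symmetric orthogonal matrix that depends only on $t$ and $t'$; we take $B=J_1$ if $b=0$. By Lagrange's identity, $|e|^2+b^2=1$. Since $|\nu|=|2-\zeta|/|\zeta|\geq|\vec u|$, we have $b\leq|\nu||\nu'|$. Finally, put
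$$\xi=\langle\hat z,B\hat z'\rangle,\qquad \Pi=|\nu|^2+|\eta|^2\xi^2\leq1.$$

\begin{lem}\label{geometry}
We have $1-c\leq D+R$, where $R=\rho b|\xi|$ satisfies
$$R\leq\Pi/4\qquad\text{and}\qquad R\leq0.55\sqrt D.$$
\end{lem}

\begin{proof}
Write $D=|w|$, where
$$w=\frac{2W}{|\zeta||\zeta'|}=w^*-\rho Y,\qquad w^*=\frac{2(\zeta+\bar\zeta'-2)}{|\zeta||\zeta'|}.$$
A direct computation gives
\begin{equation}\label{wstar}
\begin{split}
e\cdot w^*&=\frac{2\zeta_0}{|\zeta|^2}+\frac{2\zeta_0'}{|\zeta'|^2}-\frac{4\,\zeta\cdot\zeta'}{|\zeta|^2|\zeta'|^2}=1-\nu\cdot\nu',\\
|w^*|^2&=|\nu-\nu'|^2+\rho^2=1-2\nu\cdot\nu'+|\nu|^2|\nu'|^2.
\end{split}
\end{equation}
In particular, $D\leq3$. Since $\eta=|\eta|\bar u\hat z$, we also have
\begin{equation}\label{cformula}
c=\nu\cdot\nu'+\rho\,(e\cdot Y+b\xi).
\end{equation}
Hence
\begin{equation}\label{key}
1-c=e\cdot w-\rho b\xi\leq D+R.
\end{equation}
As $|\eta'||\nu'|\leq\frac12$, we get $R\leq\frac12|\nu||\eta||\xi|\leq\Pi/4$.

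Next, $B\hat z'\perp\hat z'$ gives $\xi^2\leq1-Y_0^2\leq2(1-Y_0)$, while
$$D\geq w_0=\frac{2|z-z'|^2}{|\zeta||\zeta'|}\geq\rho(1-Y_0).$$
Also $|\eta||\nu|^2\leq\frac2{3\sqrt3}$. Therefore $R^2\leq2D\rho|\nu|^2|\nu'|^2\leq\frac8{27}D$.
\end{proof}

\begin{thm}[One-sided bound]\label{onesided}
Let $\Psi=(1-\Pi/2)^{-2\alpha}\geq1$. Then, almost everywhere,
\begin{equation}\label{pointwise}
N\leq1-c+\tfrac12(\Psi-1).
\end{equation}
Moreover, $\|\Psi(\cdot,y)\|_q\leq1+C\Lambda/q$ for almost every $y$.
\end{thm}

\begin{proof}
Put $v=1-c$. If $v=0$, then $N\leq0$, so let $v>0$. Put $G(v)=e^{1-1/v}\leq v$. Then
$$1-sc=v\bigl(1+2\alpha(1-1/v)\bigr)\leq vG(v)^{2\alpha},$$
and so $N\leq v\,(G(v)/D)^{2\alpha}$. As $R\leq\Pi/4\leq\frac14$, it is enough to prove
\begin{equation}\label{claim}
N\leq v+\tfrac12\left((1-2R)^{-2\alpha}-1\right).
\end{equation}

Let $v\geq\frac12$. Since $D\geq v-R$, we have $N-v\leq v\left((1-R/v)^{-2\alpha}-1\right)$. By convexity of $\tau\mapsto(1-\tau)^{-2\alpha}$, the right-hand side is non-increasing in $v$. This gives \eqref{claim}.

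Let $0.3\leq v\leq\frac12$. On this interval $G$ is convex, with $G(0.3)<0.1$ and $G(\frac12)<\frac12$. Hence $G(v)\leq2v-\frac12$. Thus the inequality $(1-2R)G(v)\leq v-R$ holds for $R=0$ and for $R=\frac14$, and therefore for all $R$ in between. It follows that $N\leq v(1-2R)^{-2\alpha}$, which gives \eqref{claim}.

Let $v<0.3$. The functions $G(v)/v$ and $\sqrt{G(v)}/v$ increase on $(0,\frac12)$, and $0.1+0.55\sqrt{0.1}<0.3$. Hence
$$G(v)+0.55\sqrt{G(v)}<v\leq D+0.55\sqrt D.$$
So $G(v)\leq D$ and $N\leq v$. This proves \eqref{pointwise}.

Now fix $y$. Given $\nu$, the matrix $B$ is fixed and $\hat z$ is uniform. Hence $\Pi$ is distributed as the sum of the squares of $m+2$ coordinates on $S^{2n+m}$. This is the beta law with parameters $\frac{m+2}2$ and $n-\frac12$. Since $(1-\Pi/2)^{-2}\leq\min\{4,(1-\Pi)^{-1}\}$ and $\alpha q=h$, we obtain
$$\int\Psi^q\leq4^{m+1}\int(1-\Pi)^{1-n}=4^{m+1}\frac{\Gamma(\frac12)\,\Gamma(n+\frac{m+1}2)}{\Gamma(\frac{m+3}2)\,\Gamma(n-\frac12)}\leq h^{Cm}.$$
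Taking the $q$-th root completes the proof.
\end{proof}

We also need the behaviour of $N$ at typical pairs of points. Put
$$M=q\,(N-1+c),\qquad M_2=-h\left(sY_0^2+|\vec Y|^2\right).$$

\begin{lem}\label{expansion}
We have $\Lambda\,\|M-M_2\|_{L^L(\sigma\times\sigma)}\leq Cm^2h^{-1/30}$.
\end{lem}

\begin{proof}
Let $\theta=|\nu|+|\nu'|+|Y|+|\xi|$. Suppose first that $\Lambda\theta\leq\varepsilon_0$, where $\varepsilon_0$ is a small absolute constant. Since $\bar u=(1+\nu)/|1+\nu|$, we have $|e-1|\leq C\theta$. Also $b\leq\theta^2$, so $|e|=1+O(\theta^4)$. By \eqref{cformula}, $c=Y_0+O(\theta^2)$.

By \eqref{key}, the component of $w$ along $e$ is $1-c+O(\theta^3)$. By \eqref{wstar}, the part of $w^*$ orthogonal to $e$ has squared length at most
$$|w^*|^2-(1-\nu\cdot\nu')^2\leq\theta^4.$$
The part of $\rho Y$ orthogonal to $e$ has squared length $|\vec Y|^2+O(\theta^3)$. Consequently,
$$D^2=(1-c)^2+|\vec Y|^2+O(\theta^3),\qquad \log D=-c-\tfrac12c^2+\tfrac12|\vec Y|^2+O(\theta^3).$$
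It follows that
\begin{align*}
K&=1+2\alpha c+\alpha sc^2-\alpha|\vec Y|^2+O(\alpha\Lambda^2\theta^3),\\
N&=1-c-\alpha sY_0^2-\alpha|\vec Y|^2+O(\alpha\Lambda^2\theta^3).
\end{align*}
Thus $|M-M_2|\leq Ch\Lambda^2\theta^3$ in this case.

For arbitrary $\theta$, we have $N-1+c=(K-1)(1-sc)-2\alpha c$ and
$$|K-1|\leq2\alpha|\log D|\max\{1,K\}\leq C\alpha(1+D^{-s}).$$
Hence $|M|+|M_2|\leq Ch\Lambda(1+D^{-s})$. We use this bound when $\Lambda\theta>\varepsilon_0$. In both cases,
$$|M-M_2|\leq Ch\left(\Lambda^2\theta^3+\Lambda^5\theta^4\right)(1+D^{-s}).$$

Each of $\nu_j$, $\nu_j'$, $Y_j$ and $\xi$ is distributed as a coordinate on a sphere of dimension at least $2n-1$. Therefore $\|\theta\|_{8L}\leq C(mL/h)^{1/2}$. Since $sL\leq\sqrt h$, \eqref{K1} and \eqref{kbound} give $\|D^{-s}\|_{2L}^{2L}=k(sL)\leq C$. By H\"older's inequality,
$$\Lambda\|M-M_2\|_L\leq C\left(\Lambda^3(mL)^{3/2}h^{-1/2}+\Lambda^6(mL)^2h^{-1}\right)\leq Cm^2h^{-1/30}.\qedhere$$
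\end{proof}

The next theorem takes the place of the spectral inequality in \cite{FL}.

\begin{thm}[Bound for centred functions]\label{centred}
Let $p\leq r<2$. Let $f,g\geq0$ satisfy $\|f\|_p=\|g\|_r=1$, $\langle f,Kg\rangle<\infty$ and $\int g^r\omega=0$. Put $\delta_f=1-\int f$ and $\delta_g=1-\int g$. Then
\begin{equation}\label{gap}
\langle f,Ng\rangle\leq N_0-\min\left\{\frac1q,\ \frac{\delta_f+\delta_g}2\right\}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\langle f,Ng\rangle\geq N_0-1/q$. Put
$$E_f=q\delta_f,\qquad E_g=q\delta_g,\qquad a_f=\int f\omega,\qquad a_g=\int g\omega.$$
We divide the proof into four steps.

\textbf{Step 1.} Let $\Phi(\tau)=\tau\log\tau-\tau+1\geq0$. We have $(p-1)\Phi(\tau)\leq\tau^p-1-p(\tau-1)$. Since $\|f\|_p\leq1$ and $\|g\|_p\leq1$, this gives
\begin{equation}\label{entropy}
\int\Phi(f)\leq E_f,\qquad \int\Phi(g)\leq E_g.
\end{equation}
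The function $g^r-1-r(g-1)$ is non-negative and has integral $r\delta_g$. Its integral against $\omega$ is $-ra_g$. Hence
\begin{equation}\label{ag}
|a_g|\leq\delta_g.
\end{equation}

\textbf{Step 2.} We show that
\begin{equation}\label{apriori}
E_f+E_g\leq C\Lambda,\qquad |a_f|\leq C\Lambda/\sqrt h.
\end{equation}
Integrate \eqref{pointwise} against $f(x)g(y)$, and apply H\"older's inequality in $x$. With \eqref{N0} and \eqref{ag}, we obtain
\begin{equation}\label{first}
1-\frac{C\Lambda}q\leq(1-\delta_g)\left(1-\frac{\delta_f}2\right)+|a_f|\,\delta_g.
\end{equation}
Since $|a_f|\leq1-\delta_f$, the right-hand side is at most $1-\delta_f/2$. Hence $E_f\leq C\Lambda$.

For a unit vector $v$, let $\phi=\sqrt h\,\omega\cdot v$. The subgaussian bound on the sphere gives $\int e^\phi\leq e^{1/2}$. By Young's inequality $f\phi\leq\Phi(f)+e^\phi-1$, we get $\sqrt h\,|a_f|\leq E_f+1$. This is the second bound in \eqref{apriori}. In particular $|a_f|\leq\frac12$, so the right-hand side of \eqref{first} is at most $1-\delta_g/2$. Hence $E_g\leq C\Lambda$.

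\textbf{Step 3.} Since $N1=N_0$ and $\int\omega=0$, we have
\begin{equation}\label{split}
\langle f,Ng\rangle=N_0(1-\delta_f-\delta_g)+\delta_f\delta_g-a_f\cdot a_g+\frac1q\langle f-1,M(g-1)\rangle.
\end{equation}
Write $f-1=f_1+f_2$, where
$$f_1=\min\{f,e^L\}-1,\qquad f_2=(f-e^L)_+,$$
and decompose $g-1$ in the same way. By \eqref{entropy},
\begin{equation}\label{tails}
\int f_2\leq\frac{2E_f}L,\qquad \left|\int f_1\right|=\delta_f+\int f_2\leq\frac{3E_f}L,
\end{equation}
and likewise for $g$.

If $0\leq\phi\leq f$, then Theorem \ref{onesided} and \eqref{apriori} give, for almost every $y$,
$$M\phi(y)\leq\frac q2\int f\,\bigl(\Psi(\cdot,y)-1\bigr)\leq\frac q2\left(\|\Psi(\cdot,y)\|_q-1+\delta_f\right)\leq C\Lambda.$$
The same bound holds if $0\leq\phi\leq g$. Moreover, $|M1|=q|N_0-1|\leq C\Lambda$. Therefore $M(f-1)\leq C\Lambda$ and $Mg_1\leq C\Lambda$. As $f_2,g_2\geq0$ and $M$ is symmetric, we conclude that
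\begin{equation}\label{high}
\langle f-1,Mg_2\rangle+\langle f_2,Mg_1\rangle\leq\frac{C\Lambda}L(E_f+E_g).
\end{equation}

\textbf{Step 4.} It remains to estimate $\langle f_1,Mg_1\rangle$. Let $L'=L/(L-1)\in(1,2)$. On $\{f\leq2\}$ we have $f_1^2\leq C\Phi(f)$. On $\{f>2\}$ we have $f_1^{L'}\leq e^{L'}f_1\leq C\Phi(f)$. By \eqref{entropy} and \eqref{apriori},
\begin{equation}\label{low}
\|f_1\|_{L'}\leq C\left(E_f^{1/2}+E_f^{1/L'}\right)\leq C(\Lambda E_f)^{1/2},
\end{equation}
and likewise for $g$. Lemma \ref{expansion} now gives
\begin{equation}\label{cubic}
|\langle f_1,(M-M_2)g_1\rangle|\leq Cm^2h^{-1/30}(E_fE_g)^{1/2}.
\end{equation}

To treat $M_2$, let $T_f$ be the trace-free part of the matrix $\int f_1\,\hat z\hat z^{T}$, and define $T_g$ in the same way. For $0\leq j\leq m$,
$$\iint f_1(x)g_1(y)\,Y_j^2=\frac1{2n}\int f_1\int g_1+\operatorname{tr}\left(T_fJ_jT_gJ_j^T\right).$$
Let $A$ be a trace-free symmetric matrix and let $X$ be a standard Gaussian vector in $\R^{2n}$. Gaussian hypercontractivity gives $\|\langle AX,X\rangle\|_L\leq CL\|A\|_{HS}$. Since $|X|$ and $X/|X|$ are independent and $\||X|^2\|_L\geq2n$, it follows that
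$$\|\langle A\hat z,\hat z\rangle\|_L\leq CL\|A\|_{HS}/n.$$
By duality, $\|T_f\|_{HS}\leq CL\|f_1\|_{L'}/n$, and likewise for $g$. Using $s+m\leq C\Lambda$ together with \eqref{apriori}, \eqref{tails} and \eqref{low}, we obtain
\begin{equation}\label{quadratic}
|\langle f_1,M_2g_1\rangle|\leq C\left(\frac{\Lambda^2}{L^2}+\frac{\Lambda^2L^2}h\right)(E_fE_g)^{1/2}.
\end{equation}

The coefficients in \eqref{high}, \eqref{cubic} and \eqref{quadratic} tend to zero as $h\to\infty$, uniformly in $\alpha$ and in the group. Hence the last term in \eqref{split} is at most $\frac18(\delta_f+\delta_g)$. By \eqref{N0}, \eqref{ag} and \eqref{apriori}, we also have $N_0\geq\frac34$ and $\delta_f\delta_g+|a_f||a_g|\leq\frac18\delta_g$. Thus \eqref{split} gives $\langle f,Ng\rangle\leq N_0-\frac12(\delta_f+\delta_g)$, completing the proof.
\end{proof}

\section{Sharp Hardy-Littlewood-Sobolev inequality}\label{sharp}

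We can now state the main result.

\begin{thm}[Sharp Hardy-Littlewood-Sobolev inequality]\label{main}
There is an absolute constant $Q_0$ with the following property. Let $\G$ be a group of Heisenberg type of homogeneous dimension $Q\geq Q_0$. Let $0<\lambda\leq Q^{1/10}$ and $p=\frac{2Q}{2Q-\lambda}$. Then for all $u,v\in L^p(\G)$,
\begin{equation}\label{mainineq}
\left|\int_\G\int_\G\frac{u(x)v(y)}{|y^{-1}x|^{\lambda}}\,dx\,dy\right|\leq C_\lambda\|u\|_{L^p(\G)}\|v\|_{L^p(\G)},
\end{equation}
where $C_\lambda$ is given by \eqref{const}. For non-zero $u$ and $v$, equality holds if and only if
$$u(x)=c_1U\bigl(r(x_0^{-1}x)\bigr),\qquad v(x)=c_2U\bigl(r(x_0^{-1}x)\bigr)$$
for some $c_1,c_2\in\mathbb C\setminus\{0\}$, $r>0$ and $x_0\in\G$, where $U$ is given by \eqref{bubble}.
\end{thm}

\begin{rem}
There are finitely many groups of Heisenberg type of each homogeneous dimension. So, for each fixed $\lambda>0$, Theorem \ref{main} applies to all but finitely many of them.
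\end{rem}

\begin{rem}
The thresholds in Theorem \ref{CLZ} are both equal to $2m-2$. By \eqref{RH}, for large $Q$ the range of Theorem \ref{main} contains the whole interval $0<\lambda\leq2m-2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We work with the equivalent inequality \eqref{sphere}. The assumptions of Section \ref{modified} hold if $Q_0$ is large.

\textbf{Step 1.} Let $p\leq r<2$. Suppose that the supremum
$$A_r=\sup\{\langle f,Kg\rangle:\ f,g\geq0,\ \|f\|_p=\|g\|_r=1\}$$
is finite and is attained at a pair $(f,g)$ with $\int g^r\omega=0$. We claim that
\begin{equation}\label{secondvar}
\langle f,Ng\rangle\geq A_r\bigl(1-s(r-1)\bigr).
\end{equation}
The equality case of H\"older's inequality gives $Kg=A_rf^{p-1}$ and $Kf=A_rg^{r-1}$. Fix a coordinate $\omega_i$, and put $b_i=\int f^p\omega_i$. For small $\tau$, let $f_\tau=f(1+\tau\omega_i)$ and $g_\tau=g(1+\tau\omega_i)$. Then
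\begin{align*}
\langle f_\tau,Kg_\tau\rangle&=A_r(1+\tau b_i)+\tau^2\langle f\omega_i,K(g\omega_i)\rangle,\\
\|f_\tau\|_p&=1+\tau b_i+\frac{p-1}2\tau^2\left(\int f^p\omega_i^2-b_i^2\right)+O(\tau^3),\\
\|g_\tau\|_r&=1+\frac{r-1}2\tau^2\int g^r\omega_i^2+O(\tau^3).
\end{align*}
Compare the coefficients of $\tau^2$ in $\langle f_\tau,Kg_\tau\rangle\leq A_r\|f_\tau\|_p\|g_\tau\|_r$, and sum over $i$. Since $|\omega|=1$, we get
$$\iint f(x)K(x,y)c(x,y)g(y)\leq(r-1)A_r.$$
This is \eqref{secondvar}.

\textbf{Step 2.} Let $p<r<2$, and define $d$ by $1+\frac1q=\frac1d+\frac1r$. Then $1<d<q/2$, that is, $\alpha<\alpha d<h/2$. By \eqref{K1}, the functions $K(x,\cdot)$ are uniformly bounded in $L^{d_1}$ for some $d_1>d$. Young's inequality for kernels shows that $\min\{K,j\}\to K$ as $j\to\infty$ in the norm of operators from $L^r$ to $L^q$. Bounded kernels give compact operators. Hence $K:L^r\to L^q$ is compact, and $A_r$ is attained at some pair $(f,g)$.

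Replacing $(f,g)$ by $(f_\varphi,g_\varphi)$ changes neither $\langle f,Kg\rangle$ nor $\|f\|_p$. So the function
$$\varphi\mapsto\|g_\varphi\|_r^r=\int g^rP_{\varphi^{-1}}^{1-r/p}$$
has a minimum at the identity. Differentiating, we find $\int g^r\omega=0$. Now \eqref{secondvar} and Theorem \ref{centred} give
$$A_r\bigl(1-s(r-1)\bigr)\leq N_0=k(\alpha)\bigl(1-s(p-1)\bigr).$$
Since $s(p-1)<1$, it follows that $\limsup_{r\downarrow p}A_r\leq k(\alpha)$. This proves \eqref{sphere} for bounded $f,g\geq0$. The general case follows by monotone convergence and by taking absolute values.

\textbf{Step 3.} By \eqref{K1} and invariance under $S$, the pairs listed in the theorem give equality. In particular, $A_p=k(\alpha)$.

Conversely, let $f,g\geq0$ give equality, with $\|f\|_p=\|g\|_p=1$. By Proposition \ref{centre}, after applying an element of $S$ to both functions we may assume that $\int g^p\omega=0$. Step 1 with $r=p$ gives $\langle f,Ng\rangle\geq N_0$. Then \eqref{gap} forces $\delta_f=\delta_g=0$, and so $f=g=1$.

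If a complex-valued pair gives equality, then so does $(|f|,|g|)$. Since $K>0$, the product $f(x)g(y)$ must then have constant argument. Hence both $f$ and $g$ have constant argument, completing the proof.
\end{proof}

\section{Consequences of the sharp Hardy-Littlewood-Sobolev inequality}

In this section $Q\geq Q_0$, and we enlarge $Q_0$ so that $Q_0^{1/10}\geq4$.

\subsection{Quaternionic setting}
For $0<\lambda<4$, it was shown in \cite{CLZ1} that $U$ is a local extremiser on the quaternionic Heisenberg groups. Theorems \ref{CLZ} and \ref{main} together give the global statement.

\begin{cor}
On every quaternionic Heisenberg group with $Q\geq Q_0$, the best constant in \eqref{HLS} is $C_\lambda$ for all $0<\lambda<Q$.
\end{cor}

\subsection{Logarithmic inequality}
For $m=1$, the following inequality is due to Branson, Fontana and Morpurgo \cite{BFM}. We write $\psi=\Gamma'/\Gamma$.

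\begin{cor}[Sharp logarithmic inequality]
Let $\G$ be a group of Heisenberg type with $Q\geq Q_0$. Let $F$ and $G$ be probability densities on $\G$ that are bounded by a multiple of $|\zeta|^{-Q}$. Then
\begin{multline*}
\int_\G\int_\G F(x)G(y)\log\frac1{|y^{-1}x|}\,dx\,dy\leq\frac1{2Q}\int_\G(F\log F+G\log G)\,dx\\
+\frac1Q\log\frac{2^{1-n}\pi^\ell}{\Gamma(\ell)}+\frac{\psi(\ell)-\psi(Q/2)}4.
\end{multline*}
Equality holds when $F$ and $G$ are both equal to the density of $\sigma$.
\end{cor}

\begin{proof}
Apply \eqref{mainineq} to $u=F^{1/p}$ and $v=G^{1/p}$. Both sides equal $1$ at $\lambda=0$, so we may compare their right derivatives there. Differentiation under the integral sign is justified by the bound on $F$ and $G$. For the density of $\sigma$, \eqref{mainineq} is an equality for every $\lambda$.
\end{proof}

\subsection{Morrey space setting}
As in \cite{KRRS}, the global Morrey space $M_p^\mu(\G)$ is defined by
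$$\|u\|^p_{M_p^\mu(\G)}=\sup_{x\in\G,\ r>0}r^{-\mu}\int_{B(x,r)}|u(y)|^p\,dy.$$
Let $Iu(x)=\int_\G|y^{-1}x|^{-\lambda}u(y)\,dy$ and $q=2Q/\lambda$.

\begin{cor}[Asymptotically sharp Spanne inequality]
Under the assumptions of Theorem \ref{main}, let $C(\mu)$ be the best constant in
$$\|Iu\|_{M_q^{\mu q/p}(\G)}\leq C(\mu)\|u\|_{M_p^\mu(\G)}.$$
Then $C(\mu)\to C_\lambda$ as $\mu\downarrow0$.
\end{cor}

\begin{proof}
Let $\|u\|_{M_p^\mu(\G)}=1$ and $\mu/p\leq Q/(2q)$. Fix a ball $B=B(x,r)$ and a large $R$, and split $u$ into its parts inside and outside $B(x,Rr)$. Apply Theorem \ref{main} to the first part. By H\"older's inequality on dyadic annuli, the potential of the second part is at most $C'(Rr)^{\mu/p-Q/q}$ on $B$, where $C'$ depends only on $\G$ and $\lambda$. Hence
$$C(\mu)\leq C_\lambda R^{\mu/p}+C''R^{-Q/(2q)},$$
with $C''$ independent of $\mu$ and $R$. Letting $\mu\to0$ and then $R\to\infty$, we get $\limsup C(\mu)\leq C_\lambda$.

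Conversely, let $u$ be bounded with compact support. As $\mu\to0$, we have $\|u\|_{M_p^\mu(\G)}\to\|u\|_{L^p(\G)}$ and $\liminf\|Iu\|_{M_q^{\mu q/p}(\G)}\geq\|Iu\|_{L^q(\G)}$. Such functions are dense in $L^p(\G)$, so $\liminf C(\mu)\geq C_\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. R. Adams, A note on Riesz potentials, \emph{Duke Math. J.} 42 (1975), 765--778.

\bibitem{BFM} T. P. Branson, L. Fontana and C. Morpurgo, Moser-Trudinger and Beckner-Onofri's inequalities on the CR sphere, \emph{Ann. of Math.} 177 (2013), 1--52.

\bibitem{CY} S.-Y. A. Chang and P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, \emph{Ann. of Math.} 142 (1995), 171--212.

\bibitem{CLZ1} M. Christ, H. Liu and A. Zhang, Sharp Hardy-Littlewood-Sobolev inequalities on quaternionic Heisenberg groups, \emph{Nonlinear Anal.} 130 (2016), 361--395.

\bibitem{CLZ2} M. Christ, H. Liu and A. Zhang, Sharp Hardy-Littlewood-Sobolev inequalities on the octonionic Heisenberg group, \emph{Calc. Var. Partial Differential Equations} 55 (2016).

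\bibitem{CDKR} M. Cowling, A. H. Dooley, A. Kor\'anyi and F. Ricci, $H$-type groups and Iwasawa decompositions, \emph{Adv. Math.} 87 (1991), 1--41.

\bibitem{CH} M. Cowling and U. Haagerup, Completely bounded multipliers of the Fourier algebra of a simple Lie group of real rank one, \emph{Invent. Math.} 96 (1989), 507--549.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{FS} G. B. Folland and E. M. Stein, Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group, \emph{Comm. Pure Appl. Math.} 27 (1974), 429--522.

\bibitem{FL} R. L. Frank and E. H. Lieb, Sharp constants in several inequalities on the Heisenberg group, \emph{Ann. of Math.} 176 (2012), 349--381.

\bibitem{GV} N. Garofalo and D. Vassilev, Symmetry properties of positive entire solutions of Yamabe-type equations on groups of Heisenberg type, \emph{Duke Math. J.} 106 (2001), 411--448.

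\bibitem{HW} F. Hang and X. Wang, A simpler proof of Frank and Lieb's sharp inequality on the Heisenberg group, arXiv preprint, 2022.

\bibitem{HL} G. H. Hardy and J. E. Littlewood, Some properties of fractional integrals. I, \emph{Math. Z.} 27 (1928), 565--606.

\bibitem{H} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, \emph{C. R. Acad. Sci. Paris} 270 (1970), A1645--A1648.

\bibitem{IMV} S. Ivanov, I. Minchev and D. Vassilev, The optimal constant in the $L^2$ Folland-Stein inequality on the quaternionic Heisenberg group, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 11 (2012), 635--652.

\bibitem{JL} D. Jerison and J. M. Lee, Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem, \emph{J. Amer. Math. Soc.} 1 (1988), 1--13.

\bibitem{K} A. Kaplan, Fundamental solutions for a class of hypoelliptic PDE generated by composition of quadratic forms, \emph{Trans. Amer. Math. Soc.} 258 (1980), 147--153.

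\bibitem{KRRS} A. Kassymov, M. A. Ragusa, M. Ruzhansky and D. Suragan, Stein-Weiss-Adams inequality on Morrey spaces, arXiv preprint, 2023.

\bibitem{KRS} A. Kassymov, M. Ruzhansky and D. Suragan, Hardy-Littlewood-Sobolev and Stein-Weiss inequalities on homogeneous Lie groups, \emph{Integral Transforms Spec. Funct.} 30 (2019), 643--655.

\bibitem{L} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{P} J. Peetre, On the theory of $\mathcal L_{p,\lambda}$ spaces, \emph{J. Funct. Anal.} 4 (1969), 71--87.

\bibitem{RT} L. Roncal and S. Thangavelu, An extension problem and trace Hardy inequality for the sublaplacian on $H$-type groups, \emph{Int. Math. Res. Not. IMRN} (2020).

\bibitem{So} S. L. Sobolev, On a theorem of functional analysis, \emph{Mat. Sb.} 4 (1938), 471--497.

\bibitem{WY} Y. Wang and Q. Yang, Sharp fractional Sobolev and related inequalities on H-type groups, arXiv preprint, 2024.

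\bibitem{Y} Q. Yang, The optimal constant in the $L^2$ Folland-Stein inequality on the H-type group, \emph{J. Funct. Anal.} 286 (2024).

\end{thebibliography}

\end{document}
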